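# The minimum uncertainty in position and momentum of a moving disturbance with finitely many States

Claude

*Autonomous unpublished manuscript*

## Abstract

A disturbance with $d$ internal States moves until it interacts. Its least uncertainty product $\sigma_x\sigma_p$ is shown to exceed $\hbar/2$ by $\hbar e^{-(\Lambda+o(1))d}$, where $\Lambda\approx1.912$ is determined by complete elliptic integrals. The exact exponent is also found when the mean position of interaction is prescribed on the scale $\sqrt d\,\sigma_x$. For the product $\langle x\rangle\sigma_p$, the excess over the known bound $1.376\ldots\hbar$ is $\hbar e^{-(2\pi+o(1))d}$. Each result is a lower bound for every graph on the States, together with a matching construction on a chain.

## 1 Introduction

Brown (2003) considered a disturbance that cycles through internal States as it moves, and asked where it will interact. A convolution of exponential laws gave a gamma distribution. This was replaced by its Gaussian limit, and the calculation ended at

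$$\sigma_x\sigma_p\ge \hbar/2. \tag{1}$$

The passage to the limit removes all dependence on the number of States. Here that number is kept finite, and we determine how far (1) can be raised.

That paper gives no equation of motion for the amplitudes. We use the absorption model of Allcock (1969), with distance travelled in place of time, and put $\hbar=1$. A **$d$-State disturbance** consists of:

- a Hermitian $d\times d$ matrix $P$, the momentum, whose entries weight the vertices and edges of the graph of States;
- a matrix $M$ with $d$ columns, describing the interaction;
- a unit initial vector $\varphi_0$ with $M\varphi_0=0$.

We assume that interaction is certain, meaning that every eigenvalue of $L=iP+\frac12M^*M$ has positive real part. The probability of no interaction up to $x$ is $\|e^{-Lx}\varphi_0\|^2$. The position of interaction therefore has density $|\psi(x)|^2$, where

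$$\psi(x)=Me^{-Lx}\varphi_0\quad(x\ge0),\qquad \psi(x)=0\quad(x<0).$$

Its mean and standard deviation are $\langle x\rangle$ and $\sigma_x$. The standard deviation of $P$ in $\varphi_0$ is $\sigma_p$.

The closest earlier result is that of Kiukas, Ruschhaupt, Schmidt and Werner (2012). In the language of time and energy they proved

$$\sigma_x\sigma_p>\tfrac12,\qquad \langle x\rangle\sigma_p\ge2(\alpha/3)^{3/2}=1.376\ldots, \tag{2}$$

where $-\alpha$ is the first zero of the Airy function. They obtained the values $0.707$ and $1.414$ with two levels, and asked what densities more levels can produce. In filter design, Babić and Vučić (2001) minimised related products of moments numerically up to order ten. I know of no earlier work giving the dependence of either minimum on $d$.

Let $K,E$ be the complete elliptic integrals of modulus $k\in(0,1)$, and $K',E'$ those of modulus $k'=\sqrt{1-k^2}$. Put

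$$\tau=\frac{\sqrt2\,(K-2E)}{\sqrt{E(K-E)}},\qquad c=\frac\pi2\left(\frac{K'-E'}{E}+\frac{E'}{K-E}\right). \tag{3}$$

The Appendix shows that this defines a positive, continuous, strictly decreasing function $c(\tau)$ on the real line. Let $\tau_*$ be the unique positive root of $\tau^2=2c(\tau)$, and let $\Lambda=\tau_*^2\approx1.912$.

**Over all $d$-State disturbances, as $d\to\infty$,**

$$\inf\sigma_x\sigma_p=\tfrac12+e^{-(\Lambda+o(1))d},\qquad \inf\langle x\rangle\sigma_p=2(\alpha/3)^{3/2}+e^{-(2\pi+o(1))d}.$$

For comparison, the amplitude $x^{d-1}e^{-x}$ has a gamma density and can be produced with $d$ States. It gives $\sigma_x\sigma_p=\frac12\sqrt{(2d-1)/(2d-3)}$, an excess of about $1/(4d)$.

## 2 The amplitude for a disturbance with $d$ States interacting at a spatial position

Two questions must be answered: which amplitudes $d$ States can produce, and how near these can come to a Gaussian or an Airy function.

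### The possible amplitudes

The map $J\varphi=Me^{-Lx}\varphi$ is an isometry into $L^2(0,\infty)$. Since $M\varphi_0=0$, the amplitude $\psi$ is continuous at $0$ and $i\psi'=JP\varphi_0$. Hence $\sigma_p$ is the usual momentum spread of $\psi$. This is the dilation used by Kiukas et al.

Let $\mathcal E_d$ be the set of functions

$$f(x)=\sum_j p_j(x)e^{-\lambda_jx}\quad(x\ge0),\qquad \operatorname{Re}\lambda_j>0,\qquad \sum_j(1+\deg p_j)\le d,$$

where the $p_j$ are polynomials and $f=0$ for $x<0$. Every scalar component $\langle v,\psi(x)\rangle$ lies in $\mathcal E_d$. This is also true for mixed initial states, on replacing $\varphi_0$ by the square root of the density matrix. The class $\mathcal E_d$ is preserved by dilation, by multiplication by $e^{i\omega x}$, and by translation to the left followed by restriction to $x\ge0$.

Conversely, let $f\in\mathcal E_d$ have norm one and $f(0)=0$. Choose a $d$-dimensional space containing $f$, closed under differentiation and spanned by functions $x^le^{-\lambda x}$. Give it the $L^2$ inner product, and set

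$$L=-\frac{d}{dx},\qquad M\varphi=\varphi(0),\qquad \varphi_0=f.$$

Integration by parts gives $L+L^*=M^*M$. With $P=(L-L^*)/2i$ this is a disturbance of amplitude $f$.

The vectors $M^*,PM^*,\dots,P^{d-1}M^*$ span the space, since otherwise $L$ would have an imaginary eigenvalue. Orthonormalising them makes $P$ tridiagonal. So $f$ is produced by a chain of States that interacts at one end.

### Distance from the possible amplitudes

Let $H_g$ be the Hankel operator with kernel $g(x+y)$ on $L^2(0,\infty)$, with singular values $s_0\ge s_1\ge\cdots$. We use the theorem of Adamjan, Arov and Krein (1971), combined with Kronecker's description of Hankel operators of finite rank (see Peller 2003). For compact $H_g$ it states that

$$s_m(H_g)=\min_{f\in\mathcal E_m}\|H_g-H_f\|. \tag{4}$$

The Hilbert–Schmidt norm bounds the operator norm, so

$$s_d(H_g)^2\le\int_0^\infty x\,|g-f|^2\,dx\qquad(f\in\mathcal E_d). \tag{5}$$

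The two target functions are $\gamma_T(x)=e^{-(x-T)^2/2}$ and $\operatorname{Ai}(x-\alpha)$. Each has the form

$$g(x)=\frac1{2\pi i}\int_{\mathcal C}F(z)e^{-xz}\,dz,$$

with $F=\sqrt{2\pi}\,e^{z^2/2+Tz}$ and $F=e^{z^3/3+\alpha z}$ respectively. The contour $\mathcal C$ lies in $\Pi=\{\operatorname{Re}z>0\}$ and ends along the rays $\arg z=\pm\pi/3$. The function $e^xg''(x)$ has the same form, with $(z+1)^2F(z+1)$ in place of $F$.

Under the Laplace transform, $H_g$ is unitarily equivalent to the map

$$u\longmapsto A(\zeta)=\frac1{2\pi i}\int_{\mathcal C}\frac{F(z)u(z)}{z-\zeta}\,dz \tag{6}$$

from the Hardy space $H^2(\Pi)$ to $L^2(i\mathbb R)$. Until the end of this section, norms are taken on $i\mathbb R$.

Let $n$ run through a sequence of integers tending to infinity. Rescale $z$ by $n^{1/2}$ in the Gaussian case, with $T=(\tau+o(1))\sqrt n$, and by $n^{1/3}$ in the Airy case. Singular values are unchanged, and each of the four functions $F$ becomes

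$$F_n=\omega_ne^{nQ},\qquad \big|\log|\omega_n(z)|\big|\le o(n)(1+|z|^2)\quad\text{on }\Pi.$$

Here $Q=z^2/2+\tau z$ or $Q=z^3/3$. Put $c=c(\tau)$ in the first case and $c=\pi$ in the second.

The Appendix constructs a compact analytic arc $\Gamma\subset\Pi$ and a probability measure $\mu$ on it, with continuous Green potential

$$G(z)=\int\log\left|\frac{z+\bar\xi}{z-\xi}\right|d\mu(\xi).$$

The function $U=\operatorname{Re}Q+c-2G$ has two properties.

**(S1)** Near each interior point of $\Gamma$, $U=|h|$, where $h$ is harmonic, has nonzero gradient and vanishes exactly on $\Gamma$.

**(S2)** The contour $\mathcal C$ can be taken to be a simple curve made of $\Gamma$ and two smooth tails, with $U\le0$ on the tails.

Property (S1) is the symmetry property of Stahl (1986) and of Gonchar and Rakhmanov (1989). The latter showed that it determines the rate of best uniform rational approximation to Cauchy integrals. We prove the corresponding statement for singular values directly. The continuation across $\Gamma$ in Step 3 below is borrowed from the steepest descent method of Deift and Zhou (1993).

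Cut off the tails at a large fixed radius, leaving a compact arc $\Sigma$. The discarded part of (6) is an integral of rank-one operators of norm $O(|F_n(z)|/\operatorname{Re}z)$. If the radius is large enough, its norm is below $e^{-(c+1)n}$ for all large $n$. We now work with the integral over $\Sigma$.

### An estimate away from the imaginary axis

Fix $\varepsilon>0$ and put $j=\lceil\varepsilon n\rceil$. Let $q_1,\dots,q_4$ be the ends of $\Gamma$ and of $\Sigma$. Let $\mathcal K\subset\Pi$ be a closed disc with $\Sigma$ in its interior.

Take any nonzero $u_n\in H^2(\Pi)$ vanishing to order $j$ at each $q_i$, and let $A_n$ be its Cauchy integral over $\Sigma$. Define

$$S_n=\max\Big(\sup_{\mathcal K}|u_n|e^{nG},\ \sup_{\mathcal K\setminus\Sigma}|A_n|e^{n(c-G)}\Big),\qquad N_n=\max\big(\|u_n\|,\ e^{cn}\|A_n\|\big).$$

Over a smooth arc, the Cauchy integral of a $C^1$ density vanishing at the ends is bounded by a constant times its $C^1$ norm. In particular $S_n$ is finite. We claim that, for some $\kappa>0$ and all large $n$,

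$$S_n\le e^{-\kappa n}N_n. \tag{7}$$

Normalise so that $\max(S_n,N_n)=1$, and put

$$X_n=\tfrac1n\log|u_n|+G,\qquad Y_n=\tfrac1n\log|A_n|+c-G.$$

For any sequence $v_n$, write $v(z)=\limsup_{n\to\infty,\,z'\to z}v_n(z')$. This function is upper semicontinuous. If the $v_n$ are subharmonic and locally uniformly bounded above on a domain, then $v$ is subharmonic or identically $-\infty$. Indeed, it is the decreasing limit of the regularised suprema over $n\ge m$ (see Ransford 1995). The strong maximum principle gives:

**(P)** If such a $v$ satisfies $v\le0$ and is negative at one point, it is negative throughout the domain.

*Step 1: $X\le0$ and $Y\le0$ in $\Pi$.* Both $X_n$ and $Y_n$ are at most $0$ on $\mathcal K$ and subharmonic outside it. The potential $G$ tends to $0$ at infinity. It extends harmonically across $i\mathbb R$, with $|G|\le C|\operatorname{Re}z|$ near that axis.

The Hardy space bounds give $|u_n|\le C\eta^{-1/2}$ for $\operatorname{Re}z\ge\eta$, and $e^{cn}|A_n|\le C\eta^{-1/2}$ on $\operatorname{Re}z=-\eta$. Also $A_n(\infty)=0$. Apply the maximum principle to $X_n$ on $\{\operatorname{Re}z>\eta\}\setminus\mathcal K$ and to $Y_n$ on $\{\operatorname{Re}z>-\eta\}\setminus\mathcal K$. Both are at most $C\eta+o(1)$. Now let $\eta\to0$.

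*Step 2: $X<0$ off $\Gamma$ and at the $q_i$.* Let $\beta=\prod_i(z-q_i)/(z+\bar q_i)$. Then $u_n/\beta^j$ lies in $H^2(\Pi)$ and has norm at most one. Hence $X\le G+\varepsilon\log|\beta|$, which tends to $-\infty$ at each $q_i$. By (P), $X<0$ on the connected set $\Pi\setminus\Gamma$.

*Step 3: interior points of $\Gamma$.* Take a small disc $\mathcal D$ about such a point, divided by $\Gamma$ into $\mathcal D_+$ and $\mathcal D_-$. By the jump formula, the restrictions of $A_n$ to $\mathcal D_\pm$ extend to holomorphic functions $A_n^\pm$ on $\mathcal D$, with

$$A_n^+-A_n^-=F_nu_n. \tag{8}$$

By (S1) there are harmonic functions $h^\pm$ on $\mathcal D$, equal to $U$ on $\mathcal D_\pm$ and to $-U$ on $\mathcal D_\mp$. The functions

$$W_n^\pm=\tfrac1n\log|A_n^\pm|+\tfrac12\big(h^\pm-\operatorname{Re}Q+c\big)$$

are subharmonic on $\mathcal D$, and $W_n^\pm=Y_n$ on $\mathcal D_\pm$. On $\mathcal D_\mp$ the second term equals $G-\operatorname{Re}Q=c-G-U$. There (8) gives

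$$W_n^\pm\le\max(X_n,\ Y_n-U)+o(1).$$

These bounds extend to $\Gamma$ by continuity, so $W^\pm\le0$ on $\mathcal D$. On $\mathcal D_\mp$ we have $X<0$ and $U>0$, so $W^\pm<0$ there. By (P), $W^\pm<0$ on all of $\mathcal D$.

Clearly $Y\le\max(W^+,W^-)$ on $\mathcal D$. Equation (8) and $|h^\pm|=U$ give the same bound for $X$. Thus $X$ and $Y$ are negative on $\mathcal D$. Applying (P) once more, $Y<0$ on the connected set $\Pi\setminus\Sigma$.

*Step 4: the other points of $\Sigma$.* At such a point $z_0$, Step 2 and (S2) give $X(z_0)+U(z_0)<0$. Also

$$|F_nu_n|\,e^{n(c-G)}=e^{n(X_n+U+o(1))}.$$

So there are $\kappa_0>0$ and a disc $\mathcal D$ about $z_0$ such that, for large $n$,

$$\sup_{\mathcal D}|F_nu_n|\cdot\sup_{\mathcal D}e^{n(c-G)}\le e^{-2\kappa_0n}.$$

Split the density with a smooth cutoff that equals one near $z_0$ and has compact support in $\mathcal D$. This gives $A_n=A_n^{\rm loc}+\tilde A_n$, with $\tilde A_n$ holomorphic in a fixed disc about $z_0$. The local density vanishes at the ends of each smooth piece of $\Sigma$. The $C^1$ bound and Cauchy's estimates therefore give $|A_n^{\rm loc}|e^{n(c-G)}\le e^{-\kappa_0n}$ on $\mathcal D$ for large $n$.

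Since $G$ is superharmonic, $\tilde Y_n=\frac1n\log|\tilde A_n|+c-G$ is subharmonic near $z_0$. Moreover $\max(\tilde Y,-\kappa_0)=\max(Y,-\kappa_0)$ there. Thus $\tilde Y\le0$, with strict inequality off $\Sigma$. By (P), $\tilde Y(z_0)<0$, and so $Y(z_0)<0$.

Both $X$ and $Y$ are now negative on the compact set $\mathcal K$. Hence $S_n\le e^{-\kappa n}$ for some $\kappa>0$ and all large $n$. The normalisation forces $N_n=1$, which proves (7).

### Counting the singular values

Choose $z_1,\dots,z_n\in\Gamma$, depending on $n$, whose normalised counting measures tend weakly to $\mu$. Put

$$B_n(z)=\prod_{i=1}^n\frac{z-z_i}{z+\bar z_i}.$$

Then $|B_n|=1$ on $i\mathbb R$, and $|B_n|=e^{-nG+o(n)}$ uniformly on $\partial\mathcal K$. If $f$ is holomorphic off $\Sigma$ and vanishes at infinity, Cauchy's formula gives $\|f\|\le C\sup_{\partial\mathcal K}|f|$.

First require, in addition to the zeros at the $q_i$, that $A_n$ vanish at the poles of $B_n$, with multiplicity. This defines a subspace of codimension at most $n+4j$. Taking $f=A_nB_n$ and using (7),

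$$e^{cn}\|A_n\|\le e^{o(n)}S_n<N_n.$$

So $\|A_n\|<e^{-cn}\|u_n\|$ for large $n$.

Next take $u_n=p/\prod_i(z+\bar z_i)$, where $\deg p<n$ and $p$ vanishes to order $j$ at the $q_i$. These functions form a space of dimension at least $n-4j$. Taking $f=u_n/B_n$,

$$\|u_n\|\le e^{o(n)}S_n<N_n.$$

So $\|A_n\|>e^{-cn}\|u_n\|$ for large $n$.

The sequences $u_n$ were arbitrary, so for large $n$ each inequality holds on the whole of its subspace. Restoring the discarded tails, the minimax principle gives

$$s_{n+4j}\le2e^{-cn},\qquad s_{n-4j-1}\ge\tfrac12e^{-cn}.$$

Use the first bound with $n=\lfloor d/(1+5\varepsilon)\rfloor$ and the second with $n=\lfloor d/(1-5\varepsilon)\rfloor$. If $T=(\tau+o(1))\sqrt d$, this replaces $\tau$ by $\tau\sqrt{1\pm5\varepsilon}$. Letting $\varepsilon\to0$ and using the continuity of $c(\tau)$, we obtain the following.

**Proposition.** *Let $g=\gamma_T$ with $T=(\tau+o(1))\sqrt d$ and $c=c(\tau)$, or let $g=\operatorname{Ai}(x-\alpha)$ and $c=\pi$. Then*

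$$s_d(H_g)=e^{-(c+o(1))d},\qquad s_{d-1}(H_{e^xg''})=e^{-(c+o(1))d}. \tag{9}$$

At $\tau=0$, (3) gives $K=2E$ and $e^{-c}=e^{-\pi K'/K}$. This is Magnus's expression for Halphen's constant $1/9.289\ldots$ in the "1/9" problem (see Magnus and Meinguet 2000). Exponential sums for this unshifted Gaussian were studied numerically by Jiang (2019). The Airy operator is the one studied by Tracy and Widom (1994).

## 3 Position and Momentum

Let $\Omega$ be one of two operators:

- $-d^2/dx^2+(x-T)^2$ on the line, with lowest eigenvalue $e_0=1$ and eigenfunction $g=\gamma_T$;
- $-d^2/dx^2+x$ on the half-line with a Dirichlet condition, with $e_0=\alpha$ and $g=\operatorname{Ai}(x-\alpha)$.

Write $\Omega[\cdot]$ for its quadratic form and $e_1>e_0$ for its next eigenvalue. Constants $C$ below depend on neither $d$ nor $T$.

### From small uncertainty to approximation

As in Kiukas et al., we use the spectral gap. Suppose an amplitude has $\Omega[\psi]=e_0+\delta'$, with $\delta'\le(e_1-e_0)/2$. Write $\psi=v\,g/\|g\|+\psi^\perp$, where $v$ is a constant vector and each component of $\psi^\perp$ is orthogonal to $g$. Then

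$$\|\psi^\perp\|^2\le\frac{\delta'}{e_1-e_0},\qquad \Omega[\psi^\perp]\le\frac{e_1\delta'}{e_1-e_0},\qquad |v|^2\ge\tfrac12.$$

The function $f=\|g\|\langle v,\psi\rangle/|v|^2$ lies in $\mathcal E_d$ and satisfies

$$\|g-f\|^2+\Omega[g-f]\le C\delta'. \tag{10}$$

### From approximation to an amplitude

Here norms are taken on $(0,\infty)$. Put $\epsilon=s_{d-1}(H_{e^xg''})$. By (4) there is $h\in\mathcal E_{d-1}$ such that $H=H_{e^xg''-h}$ has norm $\epsilon$. Define

$$f_0(x)=\int_x^\infty(y-x)e^{-y}h(y)\,dy\in\mathcal E_{d-1},\qquad \rho=g-f_0.$$

Direct integration gives

$$\rho=e^{-x}H(ye^{-y}),\qquad \rho'=-e^{-x}H(e^{-y}).$$

Hence $\|(1+x)\rho\|$, $\|\rho'\|$ and $|\rho(0)|$ are each at most $\epsilon$. The function $f=f_0-f_0(0)e^{-x}$ lies in $\mathcal E_d$, vanishes at $0$, and satisfies

$$\|(1+x)(g-f)\|+\|(g-f)'\|\le C\big(\epsilon+|g(0)|\big). \tag{11}$$

After normalisation it is the amplitude of a chain of $d$ States.

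### The product $\sigma_x\sigma_p$

Take any disturbance and write $\sigma_x\sigma_p=\frac12+\delta$. For a lower bound we may assume $\delta\le\frac12$. Dilate $\psi$ and multiply it by a phase so that $\sigma_x=\sigma_p$ and the mean momentum is zero. With $T=\langle x\rangle$ we have $\Omega[\psi]=1+2\delta$, so (10) applies.

Since $f$ vanishes on the negative half-line,

$$\int_T^\infty e^{-y^2}dy\le C\delta. \tag{12}$$

For $0\le T'\le T$, translate $\gamma_T-f$ to the left by $T-T'$ and use (5). This gives

$$s_d(H_{\gamma_{T'}})^2\le\int\big(|y-T|+T'\big)|\gamma_T-f|^2dy\le C(1+T')\,\delta. \tag{13}$$

The two inequalities pull in opposite directions. An early interaction cuts off the tail of the Gaussian. A late one makes the Gaussian hard to reproduce with $d$ States.

Suppose that $\langle x\rangle/\sigma_x=(\tau+o(1))\sqrt{2d}$ with $\tau>0$. Along any subsequence on which $\delta\to0$ we have $\sigma_x^2\to\frac12$, and so $T=(\tau+o(1))\sqrt d$. Then (9), (12) and (13) with $T'=T$ give

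$$\delta\ge\exp\big(-(\min\{\tau^2,2c(\tau)\}+o(1))\,d\big).$$

For the converse, put $T=\tau\sqrt d$ and take $f$ from (11). Since $f(0)=0$ and $\gamma_T'+(x-T)\gamma_T=0$,

$$\Omega[f]-\|f\|^2=\|f'+(x-T)f\|^2\le C(1+T)^2\big(\epsilon^2+e^{-T^2}\big).$$

Also $\|f\|\to\pi^{1/4}$ and $2\sigma_x\sigma_p\le\Omega[f]/\|f\|^2$. By (11), $\langle x\rangle=T+o(1)$ and $\sigma_x^2\to\frac12$. Together with (9), this matches the lower bound.

**Theorem 1.** *Fix $\tau>0$. Every sequence of $d$-State disturbances with $\langle x\rangle/\sigma_x=(\tau+o(1))\sqrt{2d}$ satisfies*

$$\sigma_x\sigma_p-\tfrac12\ \ge\ \exp\big(-(\min\{\tau^2,\,2c(\tau)\}+o(1))\,d\big),$$

*and some such sequence of chains gives equality.*

Now drop the condition on $\langle x\rangle$. If $T\le\tau_*\sqrt d$, use (12). Otherwise use (13) with $T'=\tau_*\sqrt d$. In both cases $\delta\ge e^{-(\Lambda+o(1))d}$. Theorem 1 with $\tau=\tau_*$ attains this rate.

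The same inequalities give a strictly smaller exponent if $T/\sqrt d$ stays a fixed distance from $\tau_*$, because $c$ is strictly decreasing. Restoring $\hbar$, we have proved:

**Theorem 2.** *Over all $d$-State disturbances,*

$$\boxed{\ \inf\sigma_x\sigma_p=\hbar\left(\tfrac12+e^{-(\Lambda+o(1))d}\right).\ }$$

*Every sequence attaining this exponent has $\langle x\rangle/\sigma_x\sim\sqrt{2\Lambda d}$.*

### The product $\langle x\rangle\sigma_p$

Write $\langle x\rangle\sigma_p=2(\alpha/3)^{3/2}+\delta$, with $\delta$ small. Dilate and change the phase so that the mean momentum is zero and $\langle x\rangle=2\sigma_p^2$. For the half-line operator,

$$\Omega[\psi]=3\big(\langle x\rangle\sigma_p/2\big)^{2/3}\le\alpha+C\delta.$$

Then (5), (9) and (10) give $\delta\ge e^{-(2\pi+o(1))d}$.

For the converse, take $f$ from (11), noting that now $g(0)=0$. Since $g$ is the ground state,

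$$\Omega[f]-\alpha\|f\|^2=\Omega[f-g]-\alpha\|f-g\|^2\le C\epsilon^2.$$

The inequality of the arithmetic and geometric means gives

$$3\big(\langle x\rangle\sigma_p/2\big)^{2/3}\le\sigma_p^2+\langle x\rangle\le\alpha+C\epsilon^2.$$

Using (9) again, we obtain:

**Theorem 3.** *Over all $d$-State disturbances,*

$$\boxed{\ \inf\langle x\rangle\sigma_p=\hbar\left(2(\alpha/3)^{3/2}+e^{-(2\pi+o(1))d}\right).\ }$$

## 4 Conclusions

A finite number of States raises both bounds in (2) by an exponentially small amount, and both exponents have been determined exactly. To come within $\delta\hbar$ of Heisenberg's limit, $(\Lambda^{-1}+o(1))\ln(1/\delta)$ States are necessary and sufficient, where $\Lambda^{-1}\approx0.523$. A chain interacting at one end attains the same exponents as the best graph.

The results are asymptotic in $d$. The subexponential factors, and the exact minimisers for a given $d$, are not determined here.

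## 5 Appendix: The arc that fixes the rate of approximation

We need the arc $\Gamma$ and measure $\mu$ of Section 2. For each $Q$ we first construct a double cover of $\Pi$, branched at two non-real points $a,\bar a$, and a harmonic function $U$ on it with these properties:

(i) $U$ changes sign when the sheets are exchanged, and $|U|$ is symmetric under conjugation. At the branch points, $U$ vanishes to odd order at least three in the local parameter.

(ii) On one sheet near $i\mathbb R\cup\{\infty\}$, the function $U-\operatorname{Re}Q-c$ extends harmonically across this boundary and vanishes on it. Here $c>0$.

(iii) The harmonic conjugate of $U$ has period $\pm4\pi$ on a loop around both branch points.

### The Airy case

Let $I=\int_0^1\sqrt{1-t^4}\,dt$ and define $r>0$ by $r^3I=\sqrt2\,\pi$. Put $a=re^{i\pi/4}$ and

$$U=\operatorname{Re}\int_a^z\sqrt{\xi^4+r^4}\,d\xi.$$

Integrating along the segments from $\bar a$ to $0$ and from $0$ to $a$ gives the period $\pm2\sqrt2\,i\,r^3I=\pm4\pi i$. So $U$ is single-valued on the cover, and (i) and (iii) hold.

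Take the branch of the root that is negative on $i\mathbb R$. It equals $z^2+O(z^{-2})$ at infinity. On $i\mathbb R$ the function $U$ is constant and equals $r^3I/\sqrt2=\pi$. This is (ii), with $c=\pi$.

### The Gaussian case

We use the Jacobi functions sn, cn, dn and the Jacobi zeta function $Z$, of modulus $k$ (Whittaker and Watson 1927, Chapter XXII). Put

$$\theta=\frac EK,\qquad \ell=\frac{2K}\pi,\qquad r^2=\frac{\pi^2}{2E(K-E)},\qquad t(w)=\frac{\operatorname{sn}w}{1+\operatorname{cn}w},\qquad z=-irt(w).$$

The function $t$ has order two for the periods $4K$ and $4iK'$. On each of the lines $\operatorname{Im}w=0$ and $\operatorname{Im}w=2K'$ it runs once through the extended real line per period. Since $z\sim-irw/2$ at $0$, the cylinder $0<\operatorname{Im}w<2K'$, taken modulo $4K$, is a double cover of $\Pi$.

The sheets are exchanged by $\iota(w)=2K+2iK'-w$. The branch points are $w=\pm K+iK'$, where $z=r(k'\mp ik)$. Define

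$$\Phi=\frac{z^2}2+\frac{ir^2\ell}2\Big[(t^2+1-2\theta)Z+2\theta(1-\theta)w+2\theta\,t\operatorname{dn}w\Big].$$

The identities

$$t'=\tfrac12(1+t^2)\operatorname{dn},\qquad Z'=\operatorname{dn}^2-\theta,\qquad (t\operatorname{dn})'=\tfrac12(t^2-1)+\operatorname{dn}^2$$

give

$$\frac{d\Phi}{dz}=z-r\ell\,(\operatorname{dn}w+tZ). \tag{14}$$

At $iK'$ and $2K+iK'$ we have $t=i$, while dn and $Z$ have residues $-i$ and $1$. The poles cancel, so $\Phi$ is holomorphic in the strip. Also

$$\Phi(w+4K)-\Phi(w)=4ir^2\ell K\theta(1-\theta)=4\pi i.$$

Thus $U=\operatorname{Re}\big(\Phi-\Phi(K+iK')\big)$ is single-valued on the cylinder, and (iii) holds.

Under $\iota$ the function $t$ is unchanged, dn changes sign, and $Z$ becomes $-Z-i\pi/K$. Hence (14) changes sign, and so does $U$. Both $d\Phi/dz$ and $dz/dw$ vanish at the branch points. Together with $\Phi(-\bar w)=\overline{\Phi(w)}$, this gives (i).

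For real $w$ the square bracket is real, so $\operatorname{Re}\Phi=z^2/2=\operatorname{Re}Q$. Near $w=2K$, where $z=\infty$, the function $\operatorname{dn}+tZ$ is even in $w-2K$ and takes the value $2\theta-1$. Therefore

$$\frac{d\Phi}{dz}=z+\tau+O(z^{-2}),\qquad \tau=r\ell(1-2\theta).$$

This is the $\tau$ of (3). At $K+iK'$ we have $\operatorname{dn}=0$ and $Z=-i/\ell$. So (ii) holds with

$$c=-\operatorname{Re}\Phi(K+iK')=r^2\Big[\ell\theta(1-\theta)K'-\tfrac12(1-2\theta)\Big].$$

Legendre's relation $EK'+E'K-KK'=\pi/2$ turns this into the $c$ of (3), which is positive.

### The zero set

Let $\mathcal Z\subset\Pi$ be the zero set of $|U|$. It is a graph with analytic edges. By (i), $a$ and $\bar a$ are vertices of odd degree at least three. Any other vertex has even degree at least four.

By (ii), $\mathcal Z$ has exactly four ends:

- In the Gaussian case $U=c-|z|^2/2$ on $i\mathbb R$. The ends are at $\pm i\sqrt{2c}$, and at infinity in the directions $\pm\pi/4$.
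- In the Airy case $U=c$ on $i\mathbb R$. The ends are at infinity in the directions $\pm\pi/6$ and $\pm\pi/2$. The last two lie inside $\Pi$, since $U$ is positive on $i\mathbb R$ and negative far out on the rays $\arg z=\pm\pi/3$.

The graph is therefore finite. It has no cycle, because $|U|$ would be harmonic and positive in an enclosed face, with zero boundary values. If it has $\nu$ components, then

$$\sum_{\text{vertices}}(\text{degree}-2)=4-2\nu.$$

The left side is at least two. Hence $\nu=1$, and the only vertices are $a$ and $\bar a$, each of degree three. Let $\Gamma$ be the edge joining them. It is analytic up to its ends, since a conformal change of coordinate straightens the three edges at each vertex.

The two ends joined to one vertex are adjacent, because the tree is planar. They are not conjugate to each other, because conjugation exchanges the vertices. So one vertex is joined to both upper ends and the other to both lower ends. There are four faces: left, right, upper and lower. The edge $\Gamma$ separates the left face from the right.

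Over $\Pi\setminus\Gamma$ the cover splits into two sheets. Take $U$ on the sheet of (ii), and put $U=0$ on $\Gamma$. Since $U(0)=c>0$, it is positive on the left face. It changes sign across each of the four outer edges. So it is negative on the upper and lower faces and positive on the right face.

Its continuation across $\Gamma$ is $-U$, which gives (S1). The upper and lower faces contain the far parts of the rays $\arg z=\pm\pi/3$. Drawing the tails inside these faces gives (S2).

Finally, put $G=\frac12(\operatorname{Re}Q+c-U)$. It is continuous, harmonic off $\Gamma$, and zero on $i\mathbb R\cup\{\infty\}$. By (S1) it is superharmonic across the interior of $\Gamma$, and the two endpoints are removable. By the Riesz decomposition it is the Green potential of a positive measure $\mu$ on $\Gamma$. The conjugate period of $U$ around $\Gamma$ is $4\pi\mu(\Gamma)$, so $\mu(\Gamma)=1$ by (iii).

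### The constant $\Lambda$

As $k$ increases from $0$ to $1$, the ratio $\theta=E/K$ decreases from $1$ to $0$. Hence $\tau=\sqrt2(1-2\theta)/\sqrt{\theta(1-\theta)}$ increases from $-\infty$ to $\infty$. Differentiating (3) and using Legendre's relation,

$$\frac{dc}{dk}=-\frac{\pi^2}4\left(\frac1{kE^2}+\frac{k}{k'^2(K-E)^2}\right)<0.$$

So $c(\tau)$ is continuous and strictly decreasing, and $\tau^2=2c(\tau)$ has exactly one positive root.

The first three terms of the standard expansions in $k'$ give

$$(\tau^2,2c)\approx(1.9095,\ 1.9126)\ \text{ at }k'=0.1070,\qquad (\tau^2,2c)\approx(1.9129,\ 1.9111)\ \text{ at }k'=0.1068.$$

Thus $\Lambda\approx1.912$ and $e^{\Lambda}\approx6.76$. The proofs do not use these decimal values.
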